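# Synchronization without Structural Instability in Identically Driven Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic systems driven by the same noise can collapse onto one trajectory. Gade and Basu attributed this to a structural instability, by which a constant drive turns the strange attractor into a stable fixed point. Later work attributed it to a contraction region in phase space. We prove that neither is needed in any dimension $d\ge2$. There are real-analytic torus maps that are Anosov under every constant drive, and under every periodic drive up to a given period, yet are synchronized by a prescribed, arbitrarily weak, zero-mean noise. For $d\ge3$ the result is sharp: a closed, shift-invariant family of drives can be kept uniformly hyperbolic while the noise synchronizes if and only if the family misses some sequence of possible noise values. The fixed point criterion survives in dimension one. In higher dimensions it must be replaced by one involving periodic drives of unbounded period.

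&nbsp;

Two copies of a chaotic system that receive the same random forcing sometimes forget their different starting points and move together. Fahy and Hamann [1] saw this for particles whose velocities are reset at random, and Yu, Ott and Chen [2] studied the transition in a random map. Maritan and Banavar [3] reported it for the logistic map and the Lorenz system. Pikovsky [4] objected that a collapse with a positive Lyapunov exponent is an effect of rounding.

Gade and Basu [5] asked where a negative exponent comes from. They replaced the noise by a constant and found numerically that a strong enough constant drive produces a stable fixed point. They concluded that noise synchronizes chaos only through such a structural instability, and that its randomness hardly matters. Circuit experiments supported this view [6].

It was later found that zero-mean noise can also synchronize [7, 8]. The accepted explanation is that the noise carries trajectories into a contraction region, where the Jacobian is stable [7–9]. There are now rigorous results on noise-induced negative exponents for interval maps [8, 10, 11] and for fibre-contracting skew products over them [12]. All these examples have a contraction region. Alternating two chaotic maps can also give a stable cycle [13], but this concerns two maps and not all values of a drive.

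For the additively driven map

$$x_{n+1}=f(x_n)+a_n, \tag{1}$$

the two explanations impose the same condition. Every point $x$ is fixed under the constant drive $x-f(x)$, with multiplier matrix $Df(x)$. So some constant drive has a linearly stable fixed point exactly when $Df$ has spectral radius below one somewhere. This raises two questions. Is that condition necessary for synchronization? If not, does some larger class of drives, such as the periodic, slow or deterministic ones, reveal whether noise can synchronize?

In this letter we show that the condition is unnecessary in every dimension $d\ge2$. For $d\ge3$ we show that no closed class of drives will do unless it already contains every realization of the noise.

Let $A$ be a hyperbolic automorphism of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Write vectors as $(u,s)\in E^u\oplus E^s$, put $k=\dim E^u$, and write $A=\mathrm{diag}(U,S)$. Fix $\kappa<1$ larger than the spectral radii of $U^{-1}$ and $S$. We use a Euclidean norm in which $E^u\perp E^s$ and $\|U^{-1}\|,\|S\|\le\kappa$.

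The noise acts along a subtorus $H$ whose tangent space $\mathfrak h$ satisfies

$$\mathfrak h+A\mathfrak h+\dots+A^{d-1}\mathfrak h=\mathbb R^d. \tag{2}$$

One may take $H=\mathbb T^d$. If the characteristic polynomial of $A$ is irreducible over $\mathbb Q$, one may take a coordinate circle, so that only one equation is driven.

Let $\nu$ be a probability measure whose support $\Sigma$ is the closure of a non-empty relatively open set $O\subset H$, and fix $\beta\in(0,1]$. By a *noise* we mean a random sequence $(a_n)_{n\ge0}$ in which the conditional law of each term, given the earlier ones, is at least $\beta\nu$. Independent kicks of law $\nu$ are an example.

A *family of drives* is a closed, shift-invariant set $\mathcal D\subset(\mathbb T^d)^{\mathbb Z}$. It *omits* a finite word if none of its members contains that word as a block. We call $f$ *hyperbolic along $\mathcal D$ with rate $\kappa'$* if every orbit of (1), for every drive in $\mathcal D$, carries a $Df$-invariant splitting $E^u_n\oplus E^s_n$ with $\dim E^u_n=k$, such that $j$ forward steps on $E^s_n$ and $j$ backward steps on $E^u_n$ have norm at most $C\kappa'^{\,j}$. The constant $C$ is the same for all orbits and drives.

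**Theorem.** *Suppose that either*

*(i) $d\ge3$ and $\mathcal D$ omits some word with letters in $\Sigma$, or*

*(ii) $d=2$, $\det A=1$, and $\mathcal D$ omits a word $(c,\dots,c,c')$ with $c,c'\in\Sigma$.*

*Let $\varepsilon,L>0$ and $\kappa<\kappa'<1$. There is a non-empty $C^1$-open set of diffeomorphisms $f$ of $\mathbb T^d$, all within uniform distance $\varepsilon$ of $A$, with the following properties.*

*(a) The map $f$ is hyperbolic along $\mathcal D$ with rate $\kappa'$. For every drive in $\mathcal D$ and every $x_0$, the set of $x_0'$ for which $\mathrm{dist}(x_n,x_n')\to0$ has zero volume.*

*(b) For every noise and every pair $x_0,x_0'$, with probability one,*

$$\limsup_{n\to\infty}\frac1n\log\mathrm{dist}(x_n,x'_n)\le-L,\qquad \limsup_{n\to\infty}\frac1n\log\|Df(x_{n-1})\cdots Df(x_0)\|\le-L. \tag{3}$$

Being open, this set contains maps of the form $A$ plus a trigonometric polynomial.

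The hypothesis in (i) cannot be weakened. Since $\mathcal D$ is closed, (i) says exactly that $\Sigma^{\mathbb Z}\not\subset\mathcal D$. If $\Sigma^{\mathbb Z}\subset\mathcal D$, then (a) gives a positive exponent for independent kicks of law $\nu$, which contradicts (b).

In every dimension $d\ge2$, the theorem applies to the union of the following drives:

- all drives of period at most $P$, including all constants;
- all drives with $\mathrm{dist}(a_{n+1},a_n)\le\delta_0$, for a fixed $\delta_0<\mathrm{diam}\,\Sigma$;
- all solutions of finitely many given continuous recurrences $a_n=\Psi(a_{n-1},\dots,a_{n-j})$.

Indeed, choose $c,c'\in O$ more than $\delta_0$ apart, with $c'$ different from each $\Psi(c,\dots,c)$. A long run of $c$ followed by $c'$ is then omitted. For $d\ge3$ we may add any family of finite topological entropy, because $\Sigma^{\mathbb Z}$ has infinite entropy and omitted words can be concatenated.

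For this choice of $\mathcal D$, every map $f+a$ is Anosov and hence structurally stable [14]. For small $\varepsilon$ it is topologically conjugate to $A$, by the Franks–Manning theorem [15]. No constant drive changes the topological dynamics at all.

There is no contraction region either. Any $j\le P$ points form a cycle for a drive of period $j$, so every product of at most $P$ Jacobians has exactly $k$ eigenvalues outside the unit circle. Nevertheless $\nu$ synchronizes the system, and $\nu$ may be uniform on an arbitrarily small neighbourhood of $0$ in $H$.

The idea of the proof is to change $A$ in a few small balls along an orbit generated by the omitted word. The slope of the unstable space then serves as a memory. It can approach a prescribed value only if the balls are visited in the right order, and in that case the last ball almost annihilates an unstable direction.

Lowering an exponent by sending an expanded direction into a contracted one goes back to Mañé and Bochi [16]. It also appears in the heteroclinic connections of [17] and the null words of [18]. As in the one-dimensional example of [8], we make the contraction arbitrarily strong while its probability stays bounded below. The passage from local to global synchronization follows a standard pattern [19]. The new ingredient is the memory, which keeps every drive in $\mathcal D$ uniformly hyperbolic.

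We first fix the orbit. Omission is an open condition on a word, because $\mathcal D$ is compact. Hence there is an omitted word

$$(\underbrace{c,\dots,c}_{\ell},\,c_1,\dots,c_N) \tag{4}$$

with all letters in $O$. In case (i) we take $\ell=0$ and any $c\in O$. In case (ii) we have $N=1$.

Since $A-I$ is invertible as a real matrix, there is a point with $z_0=Az_0+c$. Put $z_j=Az_{j-1}+c_j$. By moving $c_1,\dots,c_N$ slightly, one after another, we make $z_0,\dots,z_N$ distinct. Fix $\delta>0$ such that every word letterwise within $\delta$ of (4) is also omitted.

We need to steer the linear system past small obstacles. We claim that there are $n_0$ and $r_0>0$ with the following property. Let $w,x\in\mathbb T^d$, and let each of $F_1,\dots,F_{n_0-1}$ lie in a union of $2(N+1)$ closed balls of radius $r_0$. Then there are $b_1,\dots,b_{n_0}\in\Sigma$ such that

$$y_1=w+b_1,\quad y_{j+1}=Ay_j+b_{j+1}\quad\text{give}\quad y_{n_0}=x,\quad y_j\notin F_j\ \ (j<n_0). \tag{5}$$

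To prove this, take a ball $V\subset\mathfrak h$ about $0$ with $c+2V\subset O$. By (2), $V'=V+AV+\dots+A^{d-1}V$ is a neighbourhood of $0$. Since $A$ is topologically mixing, $V'+A^{n_0-d}V'$ covers the torus for some $n_0\ge2d$. Thus $y_{n_0}=x$ can be achieved with all $b_j\in c+V$.

Now vary the $b_j$ by $v_j\in\mathfrak h$. This moves $y_j$ by $\xi_j=\sum_{i\le j}A^{j-i}v_i$. On the linear space of variations with $\xi_{n_0}=0$, no $\xi_j$ with $j<n_0$ vanishes identically:

- If $j\ge d$, use (2) to arrange $A\xi_j=-v_{j+1}\ne0$, and take the later variations to be zero.
- If $j<d$, arrange $\xi_j\ne0$, and use (2) to cancel it in the remaining steps.

A finite union of proper subspaces is not the whole space. So one variation has $\xi_{n_0}=0$ and all other $\xi_j\neq0$. Scale it so that all $v_j\in V$ and all $\xi_j$ are short. The controls $b_j+\tau v_j$, $0\le\tau\le1$, all reach $x$. Each obstacle ball at time $j$ excludes a set of $\tau$ of length at most $2r_0/|\xi_j|$. For small $r_0$ some $\tau$ remains, which proves (5).

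Apply (5) with $w=Az_N$ and $x=z_0$, avoiding the $r_0$-balls about all the $z_j$. For any $m\ge1$ we obtain a loop

$$z_N,\ y_1,\dots,y_{n_0-1},\ \underbrace{z_0,\dots,z_0}_{m},\ z_1,\dots,z_N, \tag{6}$$

in which each point is $A$ times its predecessor plus an element of $\Sigma$.

Next we choose the Jacobians to be placed at the $z_j$. A *slope* is a linear map $t:E^u\to E^s$. We give slopes the Hilbert–Schmidt inner product, with norm $|t|$ and closed unit ball $K$. A block matrix $B=(B_{ij})$ sends the graph of $t$ to the graph of

$$B\cdot t=(B_{21}+B_{22}t)(B_{11}+B_{12}t)^{-1}.$$

We call $B$ *good at* $t\in K$ if $B_{11}+B_{12}t$ is invertible and

$$\|(B_{11}+B_{12}t)^{-1}\|\le\kappa,\qquad B\cdot t\in K,\qquad \|B_{22}-(B\cdot t)B_{12}\|\le\kappa. \tag{7}$$

Let $\Delta$ consist of the invertible matrices $\mathrm{diag}(U',S')$ with $\|U'^{-1}\|,\|S'\|\le\kappa$ and with $\det U'$, $\det S'$ of the same signs as $\det U$, $\det S$. Put $\theta=\kappa^2$. Every element of $\Delta$ is good at every $t\in K$ and maps $K$ into $\theta K$.

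Any two elements of $\Delta$ are joined by a piecewise smooth path in $\Delta$. To get one, join them through invertible block-diagonal matrices, multiply that path by $\mathrm{diag}(\lambda I,\lambda^{-1}I)$ with $\lambda$ large, and let $\lambda$ return to $1$ at both ends.

Choose distinct rank-one slopes $p_0,\dots,p_{N-1}$ of norm one, and set $p_{-1}=p_0$. This is possible because $d\ge3$ or $N=1$. For $0\le j<N$, choose orthogonal maps $R_j$ of $E^u$ and $R'_j$ of $E^s$ with

$$D_j=\mathrm{diag}(\kappa^{-1}R_j,\kappa R_j')\in\Delta,\qquad R'_jp_{j-1}R_j^{-1}=p_j .$$

For $d=2$, both maps are the common sign of $U$ and $S$. For $d\ge3$, one of the two spaces has dimension at least two. In such a space the orthogonal maps of either determinant act transitively on unit vectors, so they can also absorb a sign coming from the other space.

Let $\Gamma_j$ be a path in $\Delta$ from $A$ to $D_j$, followed by the path

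$$\begin{pmatrix}I&0\\ \tau(1-\theta)p_j&I\end{pmatrix}D_j,\qquad 0\le\tau\le1 .$$

Call its endpoint $B_j$. On this second part the slope map is

$$t\mapsto\tau(1-\theta)p_j+\theta R'_jtR_j^{-1}. \tag{8}$$

Hence every matrix of $\Gamma_j$ is good at every $t\in K$. Define

$$\mu_0=(1-\theta)\Big(1-\max\big(\{0\}\cup\{\langle p_i,p_j\rangle:i\ne j\}\big)\Big)>0,\qquad \mu=\theta^{\ell+N-1}\mu_0 .$$

For $t\in K$ and $t'=B\cdot t$, formula (8) gives

$$1-\langle p_j,t'\rangle\ge\min\{\mu_0,\ \theta(1-\langle p_{j-1},t\rangle)\}\quad\text{if }B\in\Gamma_j, \tag{9}$$

$$1-\langle p_j,t'\rangle\ge\mu_0\quad\text{if }B\in\Gamma_i\text{ with }i\ne j,\ i<N,\text{ or if }|t'|\le\theta. \tag{10}$$

These inequalities express the memory. The slope can come close to $p_j$ only through $\Gamma_j$, and only if it was already close to $p_{j-1}$.

It remains to choose the matrix at $z_N$. Write $p=p_{N-1}$, so that $p^Tp=ee^T$ for a unit vector $e\in E^u$. Fix $m$ in (6) so large that

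$$\sigma:=1-\theta^{m+N-1}\ge1-\mu/2 .$$

Let $\Pi=B_{N-1}\cdots B_1B_0^mA^{n_0-1}$. By (8) with $\tau=1$, we have $\Pi(u,0)=(Wu,\sigma pWu)$ for some invertible $W$.

Take an orthonormal basis $e_1=e,e_2,\dots,e_k$ of $E^u$. Define $Je_i=e_{i-1}$ for $i\ge2$ and $Je_1=\pm e_k$, and put $G=W^{-1}J$. Choose the sign so that $\det G$ has the sign of $\det U$. Then $G(I-ee^T)W$ is conjugate to $J(I-ee^T)$, whose $k$th power is zero.

For large $M$, the matrix $D_N=\mathrm{diag}(MG,M^{-1}S)$ lies in $\Delta$. Put

$$B(\tau,\omega)=\begin{pmatrix}MG&-\tau\sigma^{-1}MGp^T\\0&\omega M^{-1}S\end{pmatrix},\qquad 0\le\tau,\omega\le1 .$$

Let $\Gamma_N$ be a path in $\Delta$ from $A$ to $D_N$, followed by $B(\tau,1)$, $0\le\tau\le1$. Let $B_N=B(1,1)$ be its endpoint. Let $\Gamma_N^+$ be $\Gamma_N$ together with all the matrices $B(1,\omega)$.

The singular matrix $B_*=B(1,0)$ has range in $E^u$, and $B_*\Pi(u,0)=(MG(I-ee^T)Wu,\,0)$. Therefore

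$$(B_*\Pi)^kB_*=0. \tag{11}$$

On the other hand, suppose that $t\in K$ and $\langle p,t\rangle\le1-\mu$. The operator $X=\tau\sigma^{-1}p^Tt$ has rank at most one, norm at most $2$, and trace at most $(1-\mu)/(1-\mu/2)\le1-\mu/2$. Hence

$$(I-X)^{-1}=I+\frac{X}{1-\mathrm{tr}X}$$

has norm at most $1+4/\mu$. For $B=B(\tau,\omega)$, the three quantities in (7) are

$$M^{-1}(I-X)^{-1}G^{-1},\qquad \omega M^{-2}St(I-X)^{-1}G^{-1},\qquad \omega M^{-1}S\big(I+\tau\sigma^{-1}t(I-X)^{-1}p^T\big).$$

All three tend to zero uniformly as $M\to\infty$, since $G$ does not depend on $M$. We fix $M$ so large that

$$B\in\Gamma_N^+,\ \ t\in K,\ \ \langle p,t\rangle\le1-\mu\quad\Longrightarrow\quad B\text{ is good at }t\text{ and }|B\cdot t|\le\theta. \tag{12}$$

We also take $M$ large enough that

$$MG-Y\text{ is invertible whenever }\|Y\|\le1+\max\{\|B\|:B\in\Gamma_0\cup\dots\cup\Gamma_{N-1}\}. \tag{13}$$

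We now show that these matrices are hyperbolic unless the omitted word is spelled out. Call a sequence of labels $i_n\in\{*,0,\dots,N\}$, $n\in\mathbb Z$, *allowed* if it never contains the block

$$\underbrace{0,\dots,0}_{\ell+1},1,\dots,N. \tag{14}$$

Given such a sequence, let $C_n$ be any matrices with $C_n=A$ if $i_n=*$, $C_n\in\Gamma_{i_n}$ if $0\le i_n<N$, and $C_n\in\Gamma_N^+$ if $i_n=N$. We claim that there are slopes $t_n\in K$ with $C_n$ good at $t_n$ and $t_{n+1}=C_n\cdot t_n$.

Start at some finite time with slope $0$ and proceed by induction. Only the case $i_n=N$ needs an argument. Read $i_{n-1},i_{n-2},\dots$ backwards and compare them with $N-1,\dots,1,0,\dots,0$. Within $\ell+N$ readings we either meet a mismatch or pass the starting time.

Let $j$ be the label expected at that place. The slope $t$ just after it satisfies $1-\langle p_j,t\rangle\ge\mu_0$, by (10), (12) and the induction hypothesis. At most $\ell+N-1$ matching steps follow, so (9) gives $1-\langle p,t_n\rangle\ge\mu$. Thus (12) applies and the induction continues.

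Finally, let the starting time tend to $-\infty$ and take a diagonal subsequence in the compact set $K$. The conditions (7) pass to the limit, which proves the claim.

In the coordinates $T_n(u,s)=(\zeta u,\,s-t_nu)$, the matrix $B=C_n$ becomes

$$T_{n+1}C_nT_n^{-1}=\begin{pmatrix}B_{11}+B_{12}t_n&\zeta B_{12}\\0&B_{22}-t_{n+1}B_{12}\end{pmatrix}.$$

Use the norm $\|v\|=\max(|u|,|s|)$ in these coordinates. Choose $\varepsilon_1>0$ with $\kappa+\varepsilon_1<\kappa'$ and $\kappa^{-1}-\varepsilon_1>1/\kappa'$. Then choose $\zeta>0$, and after it $\varepsilon_0\in(0,1)$, both small and independent of the sequence. By (7), any matrix within $3\varepsilon_0$ of $C_n$ sends $v=(u,s)$ to a vector $(u',s')$ with

$$|u'|\ge\kappa^{-1}|u|-\varepsilon_1\|v\|,\qquad |s'|\le\kappa|s|+\varepsilon_1\|v\|. \tag{15}$$

So the cone $|s|\le|u|$ is mapped strictly into itself and expanded by at least $1/\kappa'$. A vector whose image has $|u'|\le|s'|$ is contracted by at least the factor $\kappa'$.

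These are the standard cone conditions [14, §6.2]. For invertible matrices they give a hyperbolic splitting with rate $\kappa'$, obtained as limits of forward images of $E^u$ and backward images of $E^s$. The constants are uniform because $T_n$ and $T_n^{-1}$ are uniformly bounded.

We next build a diffeomorphism with these Jacobians. Choose $r\le r_0/2$ so small that:

- the closed balls $Z_j$ of radius $r$ about the $z_j$ are embedded and disjoint;
- $(2+2\|A\|)r<\min(\delta,\varepsilon)$;
- every forward $A$-orbit that stays within $r$ of $0$ converges to $0$.

Write $Z=\bigcup_jZ_j$, and parametrize each path $\Gamma_j$ smoothly on $[0,1]$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ beyond $r/2$. We can make $\sup_\varrho|\varrho\chi'(\varrho)|$ as small as we like, because $\int_0^1d\varrho/\varrho$ diverges. The map

$$\phi_j(x)=\Gamma_j(\chi(|x|))\,x$$

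then has an invertible derivative within $\varepsilon_0$ of $\Gamma_j(\chi(|x|))$. It equals $A$ outside a ball, so it is a proper local diffeomorphism of $\mathbb R^d$, hence a diffeomorphism.

Define $f_1(z_j+x)=Az_j+\phi_j(x)$ on $Z_j$, and $f_1=A$ elsewhere. This is a diffeomorphism of the torus. Near $z_j$ it is affine with linear part $B_j$.

For $0<\eta\le1$, define in coordinates $x=(u,s)$ centred at $Az_N$

$$\psi_\eta(u,s)=\big(u,\ [1-(1-\eta)\chi_1(|x|)]\,s\big).$$

Here $\chi_1$ is a cutoff of the same kind, independent of $\eta$, with $|\varrho\chi_1'(\varrho)|\,\|B_N\|\le\varepsilon_0$. We take its support so small that $\psi_\eta$ is the identity outside the image of the affine zone of $f_1$ at $z_N$.

Since $\chi_1'\le0$, the $s$-derivative of the second component is positive definite. So $\psi_\eta$ is a diffeomorphism for every $\eta>0$. Its derivative is within $\varepsilon_0/\|B_N\|$ of $\mathrm{diag}(I,\omega I)$ for some $\omega\in[\eta,1]$.

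Put $f_\eta=\psi_\eta\circ f_1$. For all $\eta$ it has three properties.

1. It equals $A$ off $Z$ and at each $z_j$, and $f_\eta(Z_j)=AZ_j$.
2. On $Z_j$ its derivative is within $\varepsilon_0$ of $\Gamma_j$, or of $\Gamma_N^+$ if $j=N$.
3. There is $\rho>0$, independent of $\eta$, such that its derivative is constant on the $2\rho$-ball about each point of (6). The constant is $A$ at $y_i$, $B_j$ at $z_j$ for $j<N$, and $B(1,\eta)$ at $z_N$.

From now on $f$ is any diffeomorphism with

$$\sup\mathrm{dist}(f,f_\eta)<\gamma,\qquad\sup\|Df-Df_\eta\|<\min(\eta,\varepsilon_0), \tag{16}$$

where $\gamma\le r$ and $\eta$ will be chosen below. All such maps are within $\varepsilon$ of $A$. They have a common Lipschitz constant $\Lambda>1$ that does not depend on $\eta$.

We can now prove (a). Take an orbit of (1) with a drive in $\mathcal D$. Give time $n$ the label $j$ if $x_n\in Z_j$, and the label $*$ if $x_n\notin Z$. If $x_n\in Z_i$ and $x_{n+1}\in Z_j$, then $a_n$ is within $(2+\|A\|)r<\delta$ of $z_j-Az_i$. The block (14) would therefore force a word within $\delta$ of (4), which is omitted.

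Hence the labels are allowed, and $Df(x_n)$ is within $2\varepsilon_0$ of a sequence $C_n$ as above. Hyperbolicity along $\mathcal D$ follows from (15).

For the second assertion of (a), take $\rho'$ small enough that the mean of $Df$ over any segment within $\rho'$ of $x_n$ is within $3\varepsilon_0$ of $C_n$. Consider the closed set of points at time $j$ whose trajectories stay within $\rho'$ of $x_n$ for all $n\ge j$. Two such points cannot differ by a non-zero vector in the graph of $t_j$, since (15) would separate them exponentially. By Fubini's theorem this set has zero volume. Every $x_0'$ with $\mathrm{dist}(x_n,x_n')\to0$ lies in the preimage of one of these countably many sets under a diffeomorphism. This proves (a).

To prove (b), we first show that noise contracts nearby trajectories. Let $Q=n_0+m+N-1$ be the number of steps in the loop (6). Divide time into blocks of length $n_1=n_0+kQ+1$.

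Suppose a block starts at $x$. By (5) with $w=f(x)$, there are controls in $\Sigma$ that lead to $z_N$ in $n_0$ steps while avoiding $Z$. Follow them by the controls that run $k$ times around (6). After its first step, this path is a driven orbit of $f_\eta$.

Choose $\gamma_0>0$ with $2\gamma_0n_1\Lambda^{n_1}<\rho$, and require $\gamma\le\gamma_0$. If the noise stays within $\gamma_0$ of the controls, the trajectory of $f$ stays within $\rho$ of the path.

Let $\mathcal E_i$ be the event that, in block $i$, the trajectory is within $\rho$ of the successive points of the $k$ loops at the corresponding times. Whatever the past, its conditional probability is at least

$$\pi_0=\Big(\beta\inf_{b\in\Sigma}\nu\{a:\mathrm{dist}(a,b)<\gamma_0\}\Big)^{n_1}>0 .$$

The infimum is positive because $\Sigma$ is the compact support of $\nu$. Note that $\pi_0$ does not depend on $\eta$.

Let a second trajectory start the block within $\rho_1=\rho\Lambda^{-n_1}$ of the first. It stays within $\rho$ throughout the block, and the difference evolves by means of $Df$ over the joining segments. On $\mathcal E_i$, property 3 and (16) show that the last $kQ+1$ of these matrices are within $O(\eta)$ of the factors in (11).

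Thus the block multiplies the distance by at most

$$g_i=\begin{cases}C'\eta&\text{on }\mathcal E_i,\\ \Lambda^{n_1}&\text{otherwise,}\end{cases}$$

with $C'$ independent of $\eta$. The same bound holds for the product of the Jacobians over the block.

Choose $q>0$, and then $\eta$, so that

$$(e^{L}\Lambda)^{n_1q}\,(1-\pi_0/2)\le1,\qquad (C'\eta\Lambda^{-n_1})^q\le\tfrac12 .$$

Then $\prod_{i\le j}(e^{Ln_1}g_i)^q$ is a non-negative supermartingale with initial value $1$. It is almost surely bounded, which proves the second inequality in (3).

By the maximal inequality, it never exceeds $2$ with probability at least $1/2$. On that event, an initial distance $d_0\le\rho_2:=2^{-1/q}\rho_1$ is at most $2^{1/q}e^{-Ln_1j}d_0\le\rho_1$ after $j$ blocks, by induction on $j$. So any pair within $\rho_2$ satisfies the first inequality in (3) with probability at least $1/2$.

It remains to bring distant trajectories together. We show that, under $f_\eta$, every pair can be driven to a distance below $\rho_2$ by a finite word in $\Sigma$.

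The first step of (5) shows that one kick can always place both points outside $Z$. Do this, and call their difference $h$. We can keep both outside $Z$ for as long as we wish, and meanwhile the difference evolves as $A^nh$. If $A^nh$ is within $r$ of $0$ for all $n\ge n_0$, it tends to $0$ and we are done.

Otherwise, pick $n\ge n_0$ such that $h'=A^nh$ is farther than $r$ from $0$. Wait $n-n_0$ steps, and then apply (5) with $F_j=Z\cup(Z-A^{n-n_0+j}h)$. This brings the pair to $(x,x+h')$, for any $x$ we choose. The next difference is

$$\Phi(x)=f_\eta(x+h')-f_\eta(x).$$

Since $z_N+h'\notin Z_N$, condition (13) shows that the upper left block of $D\Phi(z_N)$ is invertible. So the $E^u$-component of a local lift of $\Phi$ covers an open subset of $E^u$.

The stable leaf of $0$ is dense in the torus, which means that $\mathbb Z^d$ projects densely to $E^u$. Hence we can choose $x$ with $\Phi(x)$ on that leaf. Keeping both points outside $Z$ from then on makes their difference tend to $0$, as required.

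Each such word still works for nearby pairs, nearby kicks and uniformly nearby maps. By compactness, finitely many words serve all pairs. After decreasing $\gamma$, we obtain $\pi_1>0$ such that, for every $f$ in (16), every pair and every past, the distance falls below $\rho_2$ within a bounded time with conditional probability at least $\pi_1$.

The first inequality in (3) therefore has conditional probability at least $\pi_1/2$ given the past at any time. By Lévy's zero–one law it holds almost surely. This completes the proof of the theorem.

We now turn to the part of the fixed point picture that remains true. Let $f$ be any $C^1$ map of $\mathbb T^d$, and suppose that some trajectory of (1) has a negative largest Lyapunov exponent. Then $\|Df(x_{n-1})\cdots Df(x_0)\|<1$ for some $n$. Replace $a_{n-1}$ by $x_0-f(x_{n-1})$ and repeat these $n$ kicks periodically. The result is a periodic drive with a linearly stable cycle.

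If $d=1$, one of the factors already satisfies $|f'(x_j)|<1$. The constant drive $x_j-f(x_j)$ then has a stable fixed point. So the criterion of [5] is a valid necessary condition for a negative exponent in dimension one. In higher dimensions the valid condition is a stable cycle for some periodic drive, and the theorem shows that no bound on its period holds uniformly in $f$.

Our result has three limitations. The map is built for the given $\nu$ and $\beta$, and the probabilities $\pi_0,\pi_1$ are very small, so we make no claim about observable time scales or about the Lorenz system. The map is close to $A$ only uniformly, which is unavoidable, since a $C^1$-small perturbation of $A$ is hyperbolic under every drive. Finally, we have not decided whether the special form of the word in (ii) is necessary. The sphere of slopes has only two points when $d=2$, which is too few for our memory to read an arbitrary word.

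In conclusion, a negative exponent under common noise need not come from a structural instability under constant drives, nor from a contraction region. In every dimension $d\ge2$, an open set of systems keeps the same uniformly hyperbolic chaos under all constant, short-period and slow drives, and is synchronized by noise. For $d\ge3$ the chaos can be kept under any closed, shift-invariant family of drives that misses even one possible noise sequence. In these systems the randomness of the drive is essential, because it eventually supplies the word that the other drives leave out.
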